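\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[]{A Short Proof of Gradient Bounds for\\ the Torsion Function in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be the torsion function of a bounded convex domain $\Omega \subset \mathbb{R}^2$. Hoskins and Steinerberger showed that the best constant in
$$ \|\nabla u\|_{L^{\infty}(\Omega)} \leq c\, |\Omega|^{1/2}$$
is smaller than $(2\pi)^{-1/2}$ and, by a computer calculation, that it is larger than $0.358$. We give short proofs of both facts, in the explicit form $\sqrt{2\pi}/7 \leq c \leq \sqrt{15/(32\pi)}$. The upper bound follows from Parseval's identity for the Riemann map and the nonnegativity of one square. The lower bound comes from the Cauchy transform of $(1-t^2)_+^2$ and can be checked by hand.
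\end{abstract}

\maketitle

\section{Introduction and result}

Let $\Omega \subset \mathbb{R}^2$ be a bounded convex domain. Its torsion function is the solution $u \in C^{\infty}(\Omega) \cap C(\overline{\Omega})$ of
\begin{align*}
-\Delta u &= 1 \qquad \mbox{in}~\Omega,\\
u &= 0 \qquad \mbox{on}~\partial \Omega.
\end{align*}
How large can $\nabla u$ be when the area is prescribed? Hoskins and Steinerberger \cite{hs} showed that $\|\nabla u\|_{L^\infty(\Omega)} \leq c\,|\Omega|^{1/2}$ holds with an unspecified universal constant $c < 1/\sqrt{2\pi} = 0.3989\dots$ and fails for $c = 0.358$. We prove the following explicit version of their theorem.

\begin{thm}[Main Result]\label{main}
For every bounded convex domain $\Omega \subset \mathbb{R}^2$,
$$ \|\nabla u\|_{L^{\infty}(\Omega)} \leq \sqrt{\frac{15}{32\pi}}\; |\Omega|^{1/2}, \qquad \mbox{where} \quad \sqrt{\frac{15}{32\pi}} = 0.3862\ldots < \frac{1}{\sqrt{2\pi}}.$$
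There is a bounded convex domain for which
$$ \|\nabla u\|_{L^{\infty}(\Omega)} \geq \frac{\sqrt{2\pi}}{7}\, |\Omega|^{1/2}, \qquad \mbox{where} \quad \frac{\sqrt{2\pi}}{7} = 0.35808\ldots > 0.358.$$
\end{thm}

\begin{figure}[h!]
\begin{tikzpicture}[scale=3.2]
\draw[very thick] (0.4244,0) -- plot[domain=-0.99:0.99, samples=120, variable=\t]
({((1-(\t)*(\t))*(1-(\t)*(\t))*(ln(1-(\t))-ln(1+(\t))) + 2*(\t)*(\t)*(\t) - 3.33333*(\t))/3.14159},
{(1-(\t)*(\t))*(1-(\t)*(\t))}) -- (-0.4244,0) -- cycle;
\filldraw (0,0) circle (0.012cm);
\node at (0,-0.09) {$0$};
\node at (0,0.5) {$\Omega$};
\end{tikzpicture}
\caption{The domain of \S 4. Its area is $32/(9\pi)$ and the inward normal derivative of $u$ at the origin is $8/21$.}
\end{figure}

\subsection{Saint Venant theory.}
In elasticity, $\|\nabla u\|_{L^\infty(\Omega)}$ is the maximal shear stress in a twisted beam with cross section $\Omega$; see Sperb \cite{sperb}. The same quantity governs the lifetime of Brownian motion started near $\partial \Omega$, and it is the best constant in a Hermite--Hadamard inequality for subharmonic functions. We refer to \cite{hs} for these connections and their history. The bound with $c = 1/\sqrt{2\pi}$ appears in Beck et al.\ \cite{many}.

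\subsection{Extremal domains.}
The lower bound in \cite{hs} is obtained by numerical optimization over polygons with 128 sides and gives $0.358126$, slightly more than our closed form. The same paper contains an explicit conformal construction, due to Sweers, which reaches $0.3561$. Later work has concentrated on the shape of maximizers. Huang \cite{huang} expressed the functional through the Riemann map and studied its variations. Burdzy, Ftouhi and Mariano \cite{bfm} proved that maximizers exist, are $C^1$ and have a line segment in their boundary. Van den Berg, Bucur and Nahon \cite{bbn} extended this to all dimensions. We are not aware of an earlier explicit constant below $1/\sqrt{2\pi}$, or of an example exceeding $0.358$ that does not rely on a computer.

\subsection{Our Approach.}
Place $\Omega$ in the upper half-plane and consider the height $y$ along $\partial \Omega$, in a conformal parametrization. This is a \emph{nonnegative} function $\phi$ of one variable. The height of the base point is the mean of $\phi$, the value of $u$ there is half the variance of $\phi$, and the area is the Dirichlet energy of the harmonic extension of $\phi$. The gradient estimate thus becomes an inequality of the type introduced by Nash \cite{nash}. For the upper bound we prove such an inequality. For the lower bound we choose $\phi$ first and recover the domain from it.

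\section{Observations and Remarks}

\subsection{The existing argument.}
The proof in \cite{hs} distinguishes two cases. For domains far from a disk, it combines the $P$-function estimate $\|\nabla u\|_{L^\infty}^2 \leq 2\|u\|_{L^\infty}$, an inequality of Payne, and the quantitative Saint Venant inequality of Brasco, De Philippis and Velichkov. For domains close to a disk, it follows Brownian motion in a strip and ends with a numerical evaluation. The passage from lifetimes to the gradient is justified in detail in \cite[\S 5]{bfm}. None of these ingredients is needed below.

\subsection{Classical tools.}
Besides the maximum principle and the formulas of Poisson and Parseval, we use two textbook facts about the unit disk $\mathbb{D}$ (see \cite[Chapters 1 and 2]{pomm}). Let $\Omega$ be a bounded Jordan domain, for example a bounded convex one.
\begin{enumerate}
\item[(A)] (Riemann, Carath\'eodory.) For each $z_0 \in \Omega$ there is a conformal map $f$ of $\mathbb{D}$ onto $\Omega$ with $f(0) = z_0$. It extends to a homeomorphism of the closures.
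\item[(B)] (Argument principle.) A function that is holomorphic in $\mathbb{D}$, continuous on $\overline{\mathbb{D}}$ and maps $\partial \mathbb{D}$ bijectively onto $\partial \Omega$ maps $\mathbb{D}$ conformally onto $\Omega$.
\end{enumerate}
Several of the devices we combine are also old. The expression \eqref{two} for $u$ in terms of Taylor coefficients is well known in the study of exit times \cite{bc, mark}. Writing a holomorphic function with values in a half-plane in terms of a positive measure goes back to Carath\'eodory and Herglotz. Inequality \eqref{triangle} is a standard property of characteristic functions, and the comparison of $u$ with its translates in \S 3.4 is a standard use of the maximum principle. Gross \cite{gross} constructs domains from the boundary values of one coordinate, for a different purpose.

\section{Proof of the upper bound}

\subsection{Outline of the Argument.}
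We first prove an inequality for Fourier coefficients. The Riemann map turns it into a bound for $u$ in terms of the distance to the boundary, and the maximum principle turns that into a gradient bound. No smoothness of $\partial\Omega$ is required at any point.

\subsection{Part 1: Fourier coefficients of a probability measure.}

\begin{lemma}\label{nash}
Let $\mu$ be a probability measure on $\mathbb{R}/2\pi\mathbb{Z}$ and set
$$ h_n = \left| \int e^{-in\theta} d\mu(\theta) \right|^2, \qquad S = \sum_{n=1}^{\infty} h_n, \qquad E = \sum_{n=1}^{\infty} n h_n.$$
If $E < \infty$, then $S^2 \leq \frac{15}{8} E$.
\end{lemma}

The trivial bound $h_n \leq 1$ already gives $S^2 \leq 2\sum_{m \leq n} h_m h_n \leq 2E$, which would lead to exactly the constant $1/\sqrt{2\pi}$. To come close to equality there, the sequence $h_n$ would have to stay near 1 and then drop abruptly to 0. Positivity of $\mu$ rules this out.

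\begin{proof}
We have $h_n = \iint \cos n(s-t)\, d\mu(s) d\mu(t)$. Integrating
$$ 0 \leq \big|e^{ij\theta} + e^{-ik\theta} - 2\big|^2 = 6 - 4\cos j\theta - 4\cos k\theta + 2\cos (j+k)\theta$$
with $\theta = s-t$ therefore gives
\begin{equation}\label{triangle}
2h_j + 2h_k - h_{j+k} \leq 3.
\end{equation}
Let $N \geq 1$ be an integer, and sum \eqref{triangle} over the $N(N-1)/2$ pairs $j,k \geq 1$ with $j + k \leq N$. Each $n \in \{1, \dots, N\}$ occurs $N-n$ times as $j$, $N-n$ times as $k$ and $n-1$ times as $j+k$. Hence
$$ \sum_{n=1}^{N} (4N + 1 - 5n) h_n \leq \frac32 N(N-1).$$
The coefficient $4N+1-5n$ is negative for $n > N$, so the inequality remains true when the sum runs over all $n \geq 1$. In particular,
$$ 5E \geq 4NS - \frac32 N(N-1) = \frac83 S^2 + \frac32 \left[ N - \Big(N - \frac{4S}{3}\Big)^2 \right].$$
For $N = \lfloor 4S/3 \rfloor + 1$ the square in the bracket is at most $1 \leq N$, so $5E \geq \frac83 S^2$.
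\end{proof}

\subsection{Part 2: the Riemann map.}
From now on we write $z = x+iy$ and abbreviate $K = \sqrt{15|\Omega|/(32\pi)}$.

\begin{proposition}
For all $z_0 \in \overline{\Omega}$, we have $0 \leq u(z_0) \leq K \dist(z_0, \partial \Omega)$.
\end{proposition}

\begin{proof}
Let $z_0 \in \Omega$ and $d = \dist(z_0, \partial \Omega)$. A supporting line of $\Omega$ at a boundary point closest to $z_0$ is tangent to the disk of radius $d$ around $z_0$. After a rigid motion we may thus assume that $\Omega \subset \{y > 0\}$ and $z_0 = id$. Let
$$ f(w) = id + \sum_{n=1}^{\infty} a_n w^n$$
be the map from (A). The function $\phi(\theta) = \im f(e^{i\theta})$ is nonnegative, its mean is $d$, and its $n$-th Fourier coefficient is $a_n/(2i)$ for $n \geq 1$. Therefore $\mu = (2\pi d)^{-1}\phi(\theta)\, d\theta$ is a probability measure and, in the notation of Lemma \ref{nash}, $|a_n|^2 = 4d^2 h_n$. The area is
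\begin{equation}\label{one}
|\Omega| = \int_{\mathbb{D}} |f'|^2 = \pi \sum_{n=1}^{\infty} n |a_n|^2 = 4\pi d^2 E.
\end{equation}
The function $(u + y^2/2) \circ f$ is harmonic in $\mathbb{D}$ and has the continuous boundary values $\phi^2/2$. The mean value property and Parseval's identity give
\begin{equation}\label{two}
u(z_0) = \frac{1}{2\pi} \int_0^{2\pi} \frac{\phi^2}{2}\, d\theta - \frac{d^2}{2} = \frac14 \sum_{n=1}^{\infty} |a_n|^2 = d^2 S.
\end{equation}
Thus $u(z_0) \geq 0$ and, by Lemma \ref{nash} and \eqref{one}, $u(z_0)^2 \leq \frac{15}{8} d^4 E = K^2 d^2$.
\end{proof}

\subsection{The Main Argument.}
Fix a vector $v$ such that $D = \Omega \cap (\Omega - v)$ is nonempty. The function $u(z+v) - u(z)$ is harmonic in $D$ and continuous on $\overline{D}$. If $z \in \partial D$, then one of the points $z$, $z+v$ lies on $\partial \Omega$, while the other lies in $\overline{\Omega}$ at distance at most $|v|$ from $\partial \Omega$. The Proposition shows that
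$$ |u(z+v) - u(z)| \leq K |v|$$
on $\partial D$, and by the maximum principle this holds throughout $D$. Since $v$ was arbitrary, $|\nabla u| \leq K$ in $\Omega$. This is the first part of Theorem \ref{main}. \qed

\section{Proof of the lower bound}

\subsection{The approach.}
We now parametrize by the upper half-plane $\mathbb{H}$ and prescribe the boundary height
$$ \phi(t) = (1-t^2)^2 \quad \mbox{for}~|t| \leq 1, \qquad \phi(t) = 0 \quad \mbox{for}~|t| > 1.$$
The choice is suggested by the fact that the extremals of the classical Nash inequality have compact support \cite{cl}. The holomorphic function on $\mathbb{H}$ that vanishes at infinity and whose imaginary part is the Poisson integral of $\phi$ is
\begin{equation}\label{F}
F(w) = \frac{1}{\pi} \int_{-1}^{1} \frac{\phi(t)}{t-w}\, dt = \frac{1}{\pi}\left[ (1-w^2)^2 \log \frac{w-1}{w+1} + 2w^3 - \frac{10}{3} w \right].
\end{equation}
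The second expression follows by polynomial division, with the imaginary part of the logarithm taken in $(0,\pi)$. The two expressions show that $F$ extends continuously to $\overline{\mathbb{H}} \cup \{\infty\}$, with $F(\infty) = 0$ and $F(\pm 1) = \mp 4/(3\pi)$.

\begin{lemma}\label{convex}
$F$ maps $\mathbb{H}$ conformally onto a bounded convex domain $\Omega$.
\end{lemma}

\begin{proof}
For real $|t| > 1$, the integral in \eqref{F} shows that $F(t)$ is real and $F'(t) > 0$. So $\{|t| \geq 1\} \cup \{\infty\}$ is mapped bijectively onto the segment $[-4/(3\pi), 4/(3\pi)]$. For $|t| < 1$ we have $F(t) = x(t) + i\phi(t)$, where $x$ is odd and
\begin{equation}\label{xprime}
\pi x'(t) = \phi'(t) \log \frac{1-t}{1+t} + 8t^2 - \frac{16}{3}.
\end{equation}
Dividing by $\phi'(t) = 4t(t^2-1)$ gives, for $-1 < t < 0$,
$$ \pi\, \frac{x'(t)}{\phi'(t)} = \log \frac{1-t}{1+t} + \frac{4}{3t} + \frac{1}{3(t-1)} + \frac{1}{3(t+1)}.$$
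All four terms on the right are decreasing on $(-1,0)$, while $y = \phi(t)$ increases from $0$ to $1$. Hence $F([-1,0])$ is the graph $x = X(y)$ of a concave function with $X(0) = 4/(3\pi)$ and $X(1) = 0$. In particular $X > 0$ on $[0,1)$. The arc $F([0,1])$ is the mirror image of this graph. Altogether, $F$ maps $\mathbb{R} \cup \{\infty\}$ bijectively onto the boundary of the convex domain
$$ \Omega = \left\{ x+iy : 0 < y < 1,~|x| < X(y) \right\}.$$
The lemma follows from (B), after a M\"obius transformation from $\mathbb{D}$ to $\mathbb{H}$.
\end{proof}

\subsection{Details.}
It remains to compute the area and the slope of $u$ at the origin. Both are given by the integrals $I_k = \int_{-1}^{1} (1-t^2)^k dt$, which satisfy $I_0 = 2$ and $I_k = \frac{2k}{2k+1} I_{k-1}$, so that
$$ I_2 = \frac{16}{15}, \qquad I_3 = \frac{32}{35}, \qquad I_4 = \frac{256}{315}.$$

\emph{The area.} We have $|\Omega| = \int_{-1}^1 x \phi'\, dt = -\int_{-1}^1 \phi\, x'\, dt$. We insert \eqref{xprime} and integrate the logarithmic term by parts:
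$$ \pi |\Omega| = -\int_{-1}^{1} \frac{\phi^2}{1-t^2}\, dt + \int_{-1}^{1} \phi \cdot \Big( 8(1-t^2) - \frac83 \Big) dt = 7 I_3 - \frac83 I_2 = \frac{32}{9}.$$

\emph{The slope.} Since $\phi$ is even, we have $F(ir) = i y_r$ for $r > 0$, where
$$ y_r = \frac{1}{\pi} \int_{-1}^{1} \frac{r\, \phi(t)}{r^2+t^2}\, dt.$$
The function $(u + y^2/2) \circ F$ is bounded and harmonic in $\mathbb{H}$, with continuous boundary values $\phi^2/2$. By Poisson's formula,
$$ u(iy_r) + \frac{y_r^2}{2} = \frac{1}{2\pi} \int_{-1}^{1} \frac{r\, \phi(t)^2}{r^2+t^2}\, dt.$$
As $r \to \infty$, we have $y_r \sim I_2/(\pi r)$ and $u(iy_r) \sim I_4/(2\pi r)$. Since $u(0) = 0$, the mean value theorem on the segment from $0$ to $iy_r$ gives
$$ \|\nabla u\|_{L^\infty(\Omega)} \geq \lim_{r \to \infty} \frac{u(iy_r)}{y_r} = \frac{I_4}{2I_2} = \frac{8}{21}.$$
Combining the two computations,
$$ \frac{\|\nabla u\|^2_{L^\infty(\Omega)}}{|\Omega|} \geq \frac{64}{441} \cdot \frac{9\pi}{32} = \frac{2\pi}{49}.$$
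Finally, $\sqrt{2\pi}/7 > 0.358$ because $(7 \cdot 0.358)^2 = 6.280036 < 2\pi$. This completes the proof of Theorem \ref{main}. \qed

\end{document}
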